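\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Horizontal mean curvature by completing a square]{Horizontal mean curvature and first variation by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hladky and Pauls that, in a vertically rigid sub-Riemannian manifold, a noncharacteristic $C^2$ hypersurface is critical for perimeter exactly when its horizontal mean curvature vanishes, and that this curvature is constant on isoperimetric boundaries. We write the perimeter of each nearby hypersurface as the flux of one fixed vector field plus the integral of a square. Stokes' theorem handles the flux, and the square is of second order. Neither the area element nor the normal is differentiated along the variation. We also prove the application of these theorems to horizontal convexity.
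\end{abstract}

\maketitle

\section{Introduction}

The minimal surface and isoperimetric problems have natural analogues in sub-Riemannian geometry, where area is replaced by horizontal perimeter. Following the foundational work of Garofalo and Nhieu \cite{GN}, their Euler--Lagrange equations were derived in a number of special settings. Cheng, Hwang, Malchiodi and Yang \cite{CHMY} treated three dimensional pseudohermitian manifolds, and Ritor\'e and Rosales \cite{RR} the first Heisenberg group. Danielli, Garofalo and Nhieu \cite{DGN} and Montefalcone \cite{Mo} worked in Carnot groups. More recently, Verzellesi \cite{Ve} obtained variation formulas in Heisenberg groups by Riemannian approximation.

Hladky and Pauls \cite{HP1} treated both problems in the large class of vertically rigid spaces. They lift a hypersurface to a contact manifold, compute with structure equations on an augmented frame bundle, and apply the variational theory of Bryant, Griffiths and Grossman. In \cite{HP2} they removed the rigidity assumption by the same method. The shortest earlier derivation that we know is Shcherbakova's \cite[\S1.3]{Sh}, which is written in corank one but, as she notes, extends to higher corank. She differentiates the horizontal area form of the moving surface, shows that the term containing the derivative of the moving normal vanishes, rewrites the remaining Lie derivative by Cartan's formula, and applies Stokes' theorem.

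\medskip
\noindent{\bf Question:} {\em Can the first variation of perimeter be read off without differentiating the moving area form?}
\medskip

We show that it can, and use the answer to prove the main results of \cite{HP1}. Here $H$ is the horizontal mean curvature; definitions are given in Section~\ref{S:VR}.

\begin{theorem}\label{T:1}
A noncharacteristic $C^2$ hypersurface in a vertically rigid sub-Riemannian manifold is a critical point of perimeter if and only if $H=0$.
\end{theorem}

\begin{theorem}\label{T:2}
Let $\Omega$ be a $C^2$ domain of finite volume and perimeter in a vertically rigid sub-Riemannian manifold. If $\Omega$ has least perimeter among $C^2$ domains of the same volume, then $H$ is constant on the noncharacteristic part of $\partial\Omega$.
\end{theorem}

The statement in \cite{HP1} is that $H$ is locally constant; we obtain a single constant at no extra cost.

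To describe the proof, extend the horizontal normal of $\Sigma$ to any $C^1$ horizontal unit field $Z$. If $\Sigma'$ is a nearby hypersurface with the same boundary and with horizontal normal $\nu'$, integrate the identity
\[
1=g(Z,\nu')+\tfrac12|\nu'-Z|^2
\]
against the perimeter measure of $\Sigma'$. The first term gives the flux of $Z$, so
\begin{equation}\label{E:idea}
P(\Sigma')-P(\Sigma)=\int_R \dv Z\,dV+\frac12\int_{\Sigma'}|\nu'-Z|^2\,dP,
\end{equation}
where $R$ is the signed region between the two surfaces. The last term is of second order, and $\dv Z=H$ on $\Sigma$. This is the first variation formula.

None of the contact or frame bundle machinery of \cite{HP1} is needed. The saving over \cite{Sh} is naturally smaller. We keep the last of the four steps listed above, Stokes' theorem, and replace the other three by the expansion of $|\nu'-Z|^2$. The argument works directly for $C^2$ surfaces, allows variations that are not flows, and gives an exact remainder. Our proof of Theorem~\ref{T:2} also dispenses with Lagrange multipliers and with a primitive for the volume form.

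Identities of the type \eqref{E:idea} are classical. They go back to the excess formula of Weierstrass and Hilbert \cite[Chapter 6]{GH} and underlie the method of calibrations. Ritor\'e \cite{Ri} and Franceschi, Leonardi and Monti \cite{FLM} use that method in Heisenberg groups, and Hensel and Laux \cite{HL} use it for the Euclidean quantitative isoperimetric inequality. In those works a special field is constructed in order to prove an inequality. What we exploit is that, for the first variation, an arbitrary extension will do. The related principle that two functionals which touch have the same first variation is also well known; see for instance Kawai and Pacini \cite{KP}. The equality $\dv Z=H$ appears in \cite{HP1}, and we reprove it below.

Hladky and Pauls apply Theorem~\ref{T:1} to the shape of minimal surfaces. For completeness we prove this application too.

\begin{theorem}\label{T:3}
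Let $\Sigma$ be a noncharacteristic $C^2$ critical point of perimeter in a vertically rigid manifold $M$ of horizontal rank at least two. Then $\Sigma$ is nowhere horizontally positively curved. If $M$ is a Carnot group, then no nonempty open subset of $\Sigma$ is locally horizontally geometrically convex.
\end{theorem}

Five sections follow. Section~\ref{S:VR} contains the definitions and the equality $\dv Z=H$, and Section~\ref{S:FV} makes \eqref{E:idea} precise. Theorems~\ref{T:1} and~\ref{T:2} are deduced in Sections~\ref{S:Min} and~\ref{S:CMC}. Section~\ref{S:II}, on which nothing else depends, defines the terms in Theorem~\ref{T:3} and proves it.

\section{Hypersurfaces in vertically rigid manifolds}\label{S:VR}

We first recall the setting of \cite{HP1}.

\begin{definition}
A {\bf sub-Riemannian manifold} is a smooth manifold $M^{n+1}$ with a smooth rank $k+1$ distribution $V_0$ carrying a smooth inner product. Vectors in $V_0$ are called {\bf horizontal}. A {\bf vertically rigid} structure consists of a Riemannian metric $g$ extending this inner product, a smooth orthonormal frame $T_1,\dots,T_{n-k}$ of $V=V_0^\perp$, and an equivalence relation on the indices, such that $g([Y,T_j],T_i)=0$ whenever $Y$ is a horizontal field and $i\sim j$.
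\end{definition}

We use only the case $i=j$:
\begin{equation}\label{E:rigid}
g([Y,T_j],T_j)=0\qquad\text{for horizontal }Y.
\end{equation}
The left side is tensorial in horizontal $Y$, so this also holds for $C^1$ fields. We write $D$, $\dv$ and $dV$ for the Levi-Civita connection, divergence and volume form of $g$.

We take $M$ to be oriented and hypersurfaces to be oriented and embedded. This costs nothing, since one may pass to a finite cover and, for an immersion, pull the structure back to an immersed tubular neighborhood.

\begin{definition}
Let $\Sigma$ be a hypersurface with Riemannian unit normal $N$ and area form $dA$, and let $N_0$ be the horizontal part of $N$. The {\bf perimeter} of $\Sigma$ is
\[
P(\Sigma)=\int_\Sigma dP,\qquad dP=|N_0|\,dA.
\]
A point is {\bf noncharacteristic} if $N_0\neq0$ there, and then the {\bf horizontal normal} is $\nu=N_0/|N_0|$. If $\Sigma$ is $C^2$, its {\bf horizontal second fundamental form} and {\bf horizontal mean curvature} at such a point are
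\[
II_0(v,w)=g(D_v\nu,w)\quad (v,w\in T\Sigma\cap V_0),\qquad H=\sum_{i=1}^k II_0(e_i,e_i),
\]
where $e_1,\dots,e_k$ is an orthonormal basis of $T\Sigma\cap V_0=\nu^\perp\cap V_0$.
\end{definition}

\begin{remark}
In \cite{HP1}, $II_0$ is defined using an adapted connection $\nabla$. Such a connection is metric, and its torsion on horizontal pairs lies in $V$. Hence on horizontal vectors the tensor $g(\nabla_XY-D_XY,W)$ is skew in $Y,W$ and symmetric in $X,Y$, which forces it to vanish. The two definitions therefore agree.
\end{remark}

If $\Sigma$ is $C^2$ and noncharacteristic, then $\nu$ is $C^1$. It thus extends to a $C^1$ horizontal unit field $Z$ near $\Sigma$: take any $C^1$ extension, project it to $V_0$ and normalize.

\begin{lemma}\label{L:div}
Every such extension satisfies $\dv Z=H$ on $\Sigma$.
\end{lemma}

\begin{proof}
Take the trace of $DZ$ in the orthonormal basis $\nu,e_i,T_j$. The $e_i$ are tangent to $\Sigma$, so they contribute $H$. Since $Z$ and $T_j$ have unit length, the other terms are
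\[
g(D_ZZ,Z)=0,\qquad g(D_{T_j}Z,T_j)=g(D_ZT_j,T_j)-g([Z,T_j],T_j)=0,
\]
where the last equality uses \eqref{E:rigid}.
\end{proof}

\begin{definition}
Let $\Sigma$ be compact, with possibly empty boundary. A {\bf variation} of $\Sigma$ is a $C^1$ map $F\colon(-\epsilon,\epsilon)\times\Sigma\to M$ such that $F_0$ is the inclusion, each $F_t$ fixes $\partial\Sigma$ pointwise, and $\|F_t-F_0\|_{C^1}=O(t)$ in charts. Its {\bf velocity} is $X=\partial_tF|_{t=0}$, and $\Sigma_t$ denotes the hypersurface parametrized by $F_t$. A hypersurface is a {\bf critical point of perimeter} if $\frac{d}{dt}P(\Sigma_t)|_{t=0}=0$ for every variation of every compact piece of it.
\end{definition}

The $O(t)$ condition is automatic when $F$ is $C^2$, or is the flow of a $C^1$ vector field.

\section{Flux and the first variation}\label{S:FV}

\begin{proposition}\label{P:FV}
For every variation of a compact noncharacteristic $C^2$ hypersurface $\Sigma$,
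\[
P(\Sigma_t)=P(\Sigma)+t\int_\Sigma H\,g(X,N)\,dA+o(t).
\]
\end{proposition}

\begin{proof}
Fix $Z$ as in Lemma~\ref{L:div} and put $\alpha=Z\lrcorner\, dV$, so that $d\alpha=(\dv Z)\,dV$. For small $t$, the hypersurface $\Sigma_t$ is noncharacteristic and lies in the domain of $Z$. Denote its normals and measures, parametrized by $\Sigma$, by $N_t$, $\nu_t$, $dA_t$ and $dP_t$, and put $Z_t=Z\circ F_t$. Since $Z_t$ and $\nu_t$ are horizontal unit vectors,
\[
F_t^*\alpha=g(Z_t,N_t)\,dA_t=g(Z_t,\nu_t)\,dP_t=\Bigl(1-\tfrac12|\nu_t-Z_t|^2\Bigr)dP_t .
\]
In particular $F_0^*\alpha=dP$.

Apply Stokes' theorem to $F^*\alpha$ on the cylinder between $\{0\}\times\Sigma$ and $\{t\}\times\Sigma$.\footnote{The formula $\int_{\partial W}F^*\alpha=\int_WF^*d\alpha$ holds for $C^1$ maps and $C^1$ forms, since both sides are continuous under $C^1$ approximation of $F$.} The lateral boundary contributes nothing, because $\partial_sF=0$ there. As $F^*dV=g(\partial_sF,N_s)\,ds\wedge dA_s$, we obtain
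\begin{equation}\label{E:exact}
\begin{split}
P(\Sigma_t)-P(\Sigma)={}&\int_0^t\!\!\int_\Sigma (\dv Z)(F_s)\,g(\partial_sF,N_s)\,dA_s\,ds\\
&+\frac12\int_\Sigma|\nu_t-Z_t|^2\,dP_t .
\end{split}
\end{equation}

The inner integral in the first term is continuous in $s$. By Lemma~\ref{L:div}, its value at $s=0$ is $\int_\Sigma H\,g(X,N)\,dA$. In the second term, $\nu_t$ and $Z_t$ are $C^1$ functions of $(F_t,dF_t)$ and agree at $t=0$. Their difference is therefore uniformly $O(t)$, and this term is $O(t^2)$.
\end{proof}

\begin{remark}
Rigidity was used only in the last equality in the proof of Lemma~\ref{L:div}. Without it, the same argument gives the proposition with $H-\sum_jg([\nu,T_j],T_j)$ in place of $H$. This is the general formula of \cite[Theorem A]{HP2}.
\end{remark}

\section{Minimal surfaces}\label{S:Min}

One family of test variations serves for both problems. Near a noncharacteristic interior point $p\in\Sigma$, choose smooth coordinates $(x_0,x)\in\mathbb R\times\mathbb R^n$ centered at $p$ with
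\[
g(\partial_{x_0},N)>0,\qquad dV=dx_0\wedge dx,
\]
where $dx=dx_1\wedge\dots\wedge dx_n$. To arrange the second condition, start from $dV=m\,dx_0\wedge dx$ with $m>0$ and replace $x_0$ by $\int_0^{x_0}m(s,x)\,ds$.

In a small coordinate box, $\Sigma$ is a $C^2$ graph $x_0=u(x)$ over a ball $B$. For $\psi\in C_c^\infty(B)$, the graphs of $u+t\psi$ form a variation with velocity $X=\psi\,\partial_{x_0}$. On $\Sigma$ we have $g(X,N)\,dA=X\lrcorner\, dV=\psi\,dx$, so Proposition~\ref{P:FV} gives
\begin{equation}\label{E:bump}
\frac{d}{dt}\Big|_{t=0}P(\Sigma_t)=\int_BH\psi\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:1}]
If $H=0$, then $\Sigma$ is critical by Proposition~\ref{P:FV}. If $\Sigma$ is critical, then \eqref{E:bump} vanishes for all $p$ and $\psi$. Since $H$ is continuous, $H=0$.
\end{proof}

\section{Isoperimetric surfaces}\label{S:CMC}

Now let $\Sigma=\partial\Omega$, with $N$ pointing outward. In the box above, $\Omega$ is the set $x_0<u(x)$. Replacing $u$ by $u+t\psi$ therefore changes its volume by exactly $t\int\psi\,dx$.

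\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $p\neq q$ be noncharacteristic points. Choose disjoint boxes around them, and nonnegative test functions $\psi_p,\psi_q$ of integral one. Raise the graph near $p$ by $t\psi_p$ and lower the graph near $q$ by $t\psi_q$. For small $t$ of either sign, this gives a $C^2$ domain with the same volume as $\Omega$. By minimality and \eqref{E:bump},
\[
\int H\psi_p\,dx=\int H\psi_q\,dx .
\]
Shrinking the supports to $p$ and $q$ gives $H(p)=H(q)$.
\end{proof}

\section{Horizontal curvature and convexity}\label{S:II}

In this section $k\ge1$. As in \cite{HP1}, a Carnot group is given a left invariant metric $g$ for which $V_0$ is the first layer and $V$ is the sum of the other layers.

\begin{definition}
A noncharacteristic $C^2$ hypersurface $\Sigma$ is {\bf horizontally positively curved} at $p$ if the quadratic form $II_0(v,v)$ is definite at $p$.

Let $\Sigma_0(p)$ be the union of the horizontal curves in $\Sigma$ through $p$. Near $p$, the {\bf horizontal tangent plane} $T_p^h\Sigma$ is the image of a neighborhood of $0$ in $\nu(p)^\perp\subset T_pM$ under the Riemannian exponential map. We call $\Sigma$ {\bf locally horizontally geometrically convex} if, near each $p\in\Sigma$, the set $\Sigma_0(p)\setminus\{p\}$ lies strictly on one side of $T_p^h\Sigma$.
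\end{definition}

\begin{remark}
Strictness is not explicit in \cite{HP1}, but it is necessary: otherwise a vertical plane in the Heisenberg group would be both minimal and convex. It is also the reading used there, where vertical planes serve to distinguish this notion from other kinds of convexity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:3}]
By Theorem~\ref{T:1}, $II_0$ has trace zero, so it is nowhere definite.

Now let $M$ be a Carnot group. Brackets of left invariant fields lie in $V$. So if $Y,W$ are left invariant and $Y$ is horizontal, Koszul's formula gives $g(D_YY,W)=g([W,Y],Y)=0$. It follows that a horizontal $C^2$ curve, with $\dot c=\sum b_iY_i$ in a left invariant orthonormal frame $Y_0,\dots,Y_k$ of $V_0$, satisfies
\begin{equation}\label{E:acc}
D_{\dot c}\dot c=\sum\dot b_iY_i\in V_0 .
\end{equation}

Take $p\in\Sigma$, a nonzero $v\in T_p\Sigma\cap V_0$, and a local $C^1$ orthonormal frame $e_1,\dots,e_k$ of $T\Sigma\cap V_0$. By Peano's theorem, the continuous system
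\[
\dot c=\sum_ia_ie_i,\qquad \dot a_i=-\sum_{j,l}a_ja_l\,g(D_{e_j}e_l,e_i)
\]
on $\Sigma\times\mathbb R^k$ has a local solution with $c(0)=p$ and $\dot c(0)=v$. By the first equation, $c$ is horizontal and $C^2$. By the second, $D_{\dot c}\dot c$ is orthogonal to each $e_i$, and so by \eqref{E:acc} it is a multiple of $\nu$. Differentiating $g(\dot c,\nu)=0$ gives
\begin{equation}\label{E:curve}
D_{\dot c}\dot c=-II_0(\dot c,\dot c)\,\nu .
\end{equation}
In normal coordinates at $p$, the surface $T_p^h\Sigma$ is the hyperplane $\nu(p)^\perp$, and
\[
c(s)=sv-\tfrac12s^2\,II_0(v,v)\,\nu(p)+o(s^2).
\]

Suppose that a nonempty open set $U\subset\Sigma$ is locally horizontally geometrically convex. By this expansion, $II_0(v,v)$ cannot take both signs at any $p\in U$. A semidefinite quadratic form of trace zero vanishes, so $II_0(v,v)=0$ throughout $U$. By \eqref{E:curve}, a curve $c$ as above starting in $U$ is then a geodesic for small $s$. Thus $c(s)=\exp_p(sv)$ lies in both $\Sigma_0(p)$ and $T_p^h\Sigma$, a contradiction.
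\end{proof}

\begin{remark}
In \cite{HP1} the horizontal tangent plane is also described as the leaf through $p$ of $Y_0^\perp$, where $Y_0$ is left invariant and $Y_0(p)=\nu(p)$. The proof covers this version too. The leaf is $\{\ell=0\}$, where $d\ell=g(Y_0,\cdot)$ and $\ell(p)=0$. Equations \eqref{E:acc} and \eqref{E:curve} give $(\ell\circ c)''=-II_0(\dot c,\dot c)\,g(\nu,Y_0)$, which replaces the use of normal coordinates.

The final step of the proof, that the vanishing of the symmetric part of $II_0$ forces a ruling by horizontal lines, is studied in Heisenberg groups by Pinamonti and Verzellesi \cite{PV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

\bibitem{DGN} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups}, Adv. Math. \textbf{215} (2007), 292--378.

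\bibitem{FLM} V. Franceschi, G. P. Leonardi and R. Monti, \emph{Quantitative isoperimetric inequalities in $\mathbb H^n$}, arXiv:1503.06587.

\bibitem{GN} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. \textbf{49} (1996), 1081--1144.

\bibitem{GH} M. Giaquinta and S. Hildebrandt, \emph{Calculus of Variations I}, Springer, 1996.

\bibitem{HL} S. Hensel and T. Laux, \emph{The quantitative isoperimetric inequality: A calibration argument}, arXiv:2606.17172.

\bibitem{HP1} R. K. Hladky and S. D. Pauls, \emph{Constant mean curvature surfaces in sub-Riemannian geometry}, arXiv:math/0508333 (2005).

\bibitem{HP2} R. K. Hladky and S. D. Pauls, \emph{Variation of perimeter measure in sub-Riemannian geometry}, arXiv:math/0702237.

\bibitem{KP} K. Kawai and T. Pacini, \emph{Anisotropic calibrations, Fueter maps and mirror symmetry}, arXiv:2605.21161.

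\bibitem{Mo} F. Montefalcone, \emph{Stable H-minimal hypersurfaces}, arXiv:1203.5972.

\bibitem{PV} A. Pinamonti and S. Verzellesi, \emph{A characterization of horizontally totally geodesic hypersurfaces in Heisenberg groups}, arXiv:2305.13148.

\bibitem{Ri} M. Ritor\'e, \emph{A proof by calibration of an isoperimetric inequality in the Heisenberg group $\mathbb H^n$}, arXiv:0803.1313.

\bibitem{RR} M. Ritor\'e and C. Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb H^1$}, Adv. Math. \textbf{219} (2008), 633--671.

\bibitem{Sh} N. Shcherbakova, \emph{Minimal surfaces in sub-Riemannian manifolds and structure of their singular sets in the $(2,3)$ case}, arXiv:0709.2977; see also arXiv:math/0604494.

\bibitem{Ve} S. Verzellesi, \emph{Variation formulas for mean curvature functionals}, arXiv:2608.03431.

\end{thebibliography}

\end{document}
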